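# Removing the lifetime from Courcelle's theorem for temporal graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bui-Xuan, Krasnopol, Monasson and Sznajder showed that MSO model checking on temporal graphs is fixed-parameter tractable in the tree-width of the static expansion. Their algorithm processes the whole expansion. We show that this is unnecessary, even if only the rank-width of the expansion is bounded. An expansion with $n$ timelines and rank-width $k$ splits into $O(kn)$ exceptional vertices and $O(kn)$ strips of at most $3k$ timelines each, whatever the lifetime. This gives a logically equivalent graph with linearly many vertices. As a result, model checking and optimisation remain fixed-parameter tractable on grammar-compressed temporal graphs of exponential lifetime. Our running time for such inputs is optimal under SETH. For bounded tree-width and $c$ edge changes, model checking takes one pass and time $O(c)+f(k,\varphi)\,n$.

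## 1. Introduction

A *temporal graph* is a sequence $\mathcal G=(G_0,\dots,G_{\tau-1})$ of *snapshots* $G_t=(V,E_t)$. The number $\tau$ is its *lifetime*. Put $n=|V|$ and $M=\sum_t|E_t|$. The *footprint* is the graph $(V,\bigcup_tE_t)$, and $m$ is its number of edges.

The *expansion* $\mathcal G_\to$ has vertex set $V\times\{0,\dots,\tau-1\}$. It has *snapshot edges* $(u,t)(v,t)$ for $uv\in E_t$, and *timeline edges* $(v,t)(v,t+1)$. The copies of $v$ form its *timeline*, and $V\times\{t\}$ is *layer* $t$.

Write $\mathrm{tw}_\to$ and $\mathrm{rw}_\to$ for the tree-width and rank-width of $\mathcal G_\to$. Bounded rank-width is equivalent to bounded clique-width [19]. It is strictly weaker than bounded tree-width: $\mathrm{rw}\le\mathrm{tw}+1$ [18], and cliques have rank-width at most 1.

We use the logics of [5], extended by the predicates $|X|\equiv a\pmod b$.

- In $\mathrm{CMSO}_1$, the elements are the vertices $v$ and the time vertices $(v,t)$. The relations are adjacency within a snapshot, the successor on a timeline, and $\mathrm{app}(v,(v,t))$.
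- In $\mathrm{CMSO}_2$, the snapshot edges are elements too, and there is an incidence relation.

Throughout, $k\ge1$, and $f$ denotes a computable function that may change between occurrences. Constants in $O(\cdot)$ are absolute.

### Previous results

The main theorem of Bui-Xuan, Krasnopol, Monasson and Sznajder [5, Theorem 3.1] states that an $\mathrm{MSO}_2$ sentence $\varphi$ can be decided in time $f(\mathrm{tw}_\to,\varphi)\cdot(n+M)$. Its proof applies Courcelle's theorem to a structure with $\Theta(n\tau+M)$ elements. Applying [9] instead handles $\mathrm{MSO}_1$ for bounded $\mathrm{rw}_\to$, again at a cost of at least $n\tau+M$.

Other MSO theorems, each with its own signature, assume bounded footprint tree-width together with bounded lifetime [21] or bounded temporal degree [12]. Döring, Enright, Larios-Jones and Skretas [11] unify these and add vertex- and tree-interval-membership width. Each of these four hypotheses bounds $\mathrm{tw}_\to$.

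All these algorithms list every snapshot edge. For edges present during intervals written in binary, or for a schedule repeated many times, that list can be exponentially longer than the input. Succinct inputs can also be inherently harder: Cauvi and Viennot [6] give a temporal path problem that becomes NP-hard on interval inputs of constant vertex-interval-membership width.

### New results

We consider two input formats.

**Change lists.** The input consists of $n$, $\tau$, and the pairs $(t,e)$ with $e\in E_t\triangle E_{t-1}$, sorted by $t$. Here $E_{-1}=\emptyset$ and times are written in binary. The number $c$ of changes satisfies $m\le c\le2M$.

**Grammars.** A *log* is a word whose letters are vertex pairs and a *tick* $\bullet$. Starting from the edgeless graph, the letter $uv$ switches that edge on or off, and $\bullet$ outputs the current graph as the next snapshot. We require that an edge that is switched on stays on until the next tick. The input is a straight-line program for a log, that is, an acyclic context-free grammar with one rule per nonterminal. Its size $g$ is $n$ plus the total length of its rules.

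A change list gives a grammar of size $O((n+c)\log 2\tau)$. A grammar whose letters are whole snapshots also gives one, by writing each snapshot as "its edges, $\bullet$, its edges". In particular, periodic temporal graphs are covered. The lifetime can be exponential in $g$.

We use a unit-cost RAM whose words hold vertex names, times and addresses. Since $\log\tau=O(g)$, the bounds below remain polynomial in bit complexity.

**Theorem 1.** Given $k$, a sentence $\varphi$ and $\mathcal G$, one can decide deterministically whether $\mathcal G\models\varphi$ within the following times.

| Logic and hypothesis | Change list | Grammar |
|---|---|---|
| $\mathrm{CMSO}_2$, $\mathrm{tw}_\to\le k$ | $O(c)+f(k,\varphi)\,n$ | $f(k,\varphi)\,ng$ |
| $\mathrm{CMSO}_1$, $\mathrm{rw}_\to\le k$ | $O(kc)+f(k,\varphi)\,n^{1+o(1)}$ | $f(k,\varphi)\,ng$ |

No decomposition is required, and the hypothesis can be tested within the same time. The top-left algorithm makes one pass over the input and uses $f(k,\varphi)\,n$ words of memory.

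The top-left entry already strengthens the theorem of [5]. It replaces $M$ by $c$, and the non-elementary factor $f$ multiplies only $n$. On compressed inputs the improvement is exponential.

The key step is a structure theorem. A *tile* is a nonempty set $S\times I$, with $S\subseteq V$ and $I$ an interval of times, such that no snapshot edge has exactly one end in it. It is *thin* if $|S|\le3k$. It is *flat* if $|S|>3k$ and $|I|=1$.

**Theorem 2.** If $\mathrm{rw}_\to(\mathcal G)\le k$, then the vertices of $\mathcal G_\to$ can be partitioned into $O(kn)$ tiles, each thin or flat. In total, the flat tiles contain at most $144kn$ vertices and $O(k^2n+km)$ snapshot edges.

The bounds $3k$ and $144kn$ are optimal up to constant factors. Grids with one side of length $k$ have rank-width at most $k$. A $k$-vertex path present for a long time forces long tiles with $k$ timelines. A long path present for $k$ steps forces $kn$ vertices into flat tiles.

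The method extends to optimisation.

**Theorem 3.** In either row of Theorem 1, given a formula $\varphi(X)$ and a grammar, one can compute the maximum and the minimum of $|X|$ subject to $\mathcal G\models\varphi(X)$, or report that no such $X$ exists, in time $f(k,\varphi)\,ng$.

For example, the maximum size of a $\gamma$-matching [2] can be computed in time $f(\mathrm{tw}_\to,\gamma)\,ng$, although it may be exponential in $g$.

Finally, we prove lower bounds. SETH denotes the Strong Exponential Time Hypothesis.

**Theorem 4.** Each of the following holds for some fixed $\mathrm{MSO}_1$ sentence.

1. Assuming SETH, for no $\varepsilon>0$ can it be decided in time $O((ng)^{1-\varepsilon})$ on grammars with $\mathrm{tw}_\to\le2$.
2. Every deterministic one-pass algorithm deciding it on change lists with $\mathrm{tw}_\to\le2$ needs $\Omega(n\log n)$ bits of memory.
3. If each edge has its own straight-line program for its presence word in $\{0,1\}^\tau$, deciding it is NP-hard already for $n=3$.

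Rank-width is also the natural limit for the hypothesis. By Courcelle and Oum [10], every class of unbounded $\mathrm{rw}_\to$ has an undecidable $\mathrm{CMSO}_1$ theory.

Two ingredients of the proofs are borrowed. Cutting a decomposition tree around marked vertices and replacing pieces by equivalent ones is the protrusion method [4]. Evaluating monoid morphisms on straight-line programs is standard [15]. The new ingredients are Theorem 2 and a greedy sweep that finds the tiles without constructing the expansion or any decomposition of it.

## 2. Preliminaries

### Rank-width

For a vertex set $X$ of a graph, let $\rho(X)$ be the rank over $\mathbb F_2$ of the adjacency matrix between $X$ and its complement. The function $\rho$ is invariant under complementation, and $\rho(X\cup Y)\le\rho(X)+\rho(Y)$.

A graph has rank-width at most $k$ if its vertices are the leaves of a rooted binary tree in which the set of leaves below each node has $\rho\le k$. Taking induced subgraphs does not increase rank-width.

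Adding a pendant vertex preserves both $\mathrm{tw}\le k$ and $\mathrm{rw}\le k$. For rank-width, make the new leaf a sibling of its neighbour.

### Types and cited results

We consider labelled graphs, possibly with named vertices and distinguished sets. A formula has *rank* at most $q$ if its quantifier depth and its moduli are at most $q$. For a fixed signature and either logic, the *$q$-type* of a structure is the set of sentences of rank at most $q$ that it satisfies. There are finitely many $q$-types, and a sentence defining the $q$-type of a given finite structure is computable. We write $\equiv_q$ for equality of $\mathrm{CMSO}_2$ $q$-types.

**Fact A (composition [8, 16]).** Take the disjoint union of two labelled graphs and add a prescribed set of edges between named vertices of the first and named vertices of the second. In either logic, the $q$-type of the result depends only on the $q$-types of the two graphs. This also holds with distinguished sets.

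**Fact B (definability of width).** From $k$ one can compute a $\mathrm{CMSO}_1$ sentence expressing $\mathrm{tw}\le k$ [8, 14], and one expressing $\mathrm{rw}\le k$ [10, 17].

**Fact C (static algorithms).** Consider a labelled graph with $N$ vertices and $E$ edges.

- In time $f(k,\varphi)N$ one can test $\mathrm{tw}\le k$ and, if it holds, decide a $\mathrm{CMSO}_2$ sentence $\varphi$ [3, 7].
- In time $f(k,\varphi)N^{1+o(1)}+O(E)$ one can test $\mathrm{rw}\le k$ and, if it holds, decide a $\mathrm{CMSO}_1$ sentence $\varphi$ [9, 13].

Within the same bounds one can compute the maximum or minimum weight of a set satisfying a formula $\varphi(X)$ [1, 8, 9].

### Reduction to a labelled graph

Put one empty snapshot in front of $\mathcal G$ and renumber the times. As in [5], the new layer represents the untimed vertices. It only adds pendant vertices to the expansion, so the width bounds are preserved.

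Let $H$ be the resulting expansion, with $(v,t)$ labelled by $t\bmod3$. Snapshot edges are the edges whose ends have equal labels. A timeline edge leads from label $i$ to label $i+1$. Layer 0 consists of the vertices without a predecessor, and $\mathrm{app}$ is reachability from that layer along timeline edges.

Hence every formula about $\mathcal G$ translates into a formula of the same logic about $H$. From now on we work with $H$.

## 3. The tiling theorem

Assume throughout this section that $H$ has rank-width at most $k$.

### Cuts of small rank

A timeline edge $(v,t)(v,t+1)$ *exits* $X$ if $(v,t)\in X$ and $(v,t+1)\notin X$. It *enters* $X$ if it exits the complement. A *snapshot component* is a connected component of a single layer.

**Lemma 5.** Let $X\subseteq V(H)$ satisfy $\rho(X)\le r$.

1. At most $r$ timeline edges exit $X$, and at most $r$ enter $X$.
2. At most $2r$ snapshot components meet both $X$ and its complement.

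*Proof.* (1) Order the exiting edges by time. Take their earlier ends as rows and their later ends as columns. Row $(v,t)$ and column $(u,s+1)$ are nonadjacent if $s>t$. If $s=t$, they are adjacent exactly when $u=v$. So the submatrix is triangular with unit diagonal, and its order is at most $r$. For entering edges, apply this to the complement.

(2) In each such component choose an edge with exactly one end in $X$. Distinct snapshot components in even layers have no edges between them. The edges chosen in even layers therefore give an identity submatrix, so there are at most $r$ of them. The same holds for odd layers. ∎

**Lemma 6.** If $n>k$, then $V(H)$ has a partition into at most $6n/k$ sets $X$, each satisfying $\rho(X)\le2k$ and meeting at most $3k$ timelines.

*Proof.* Fix a tree witnessing rank-width at most $k$. The *weight* of a node or of a vertex set is the number of last-layer vertices below it or in it. Call a node *heavy* if its weight exceeds $k$, and *light* otherwise. The root is heavy and all leaves are light.

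Let $p$ be the number of heavy nodes with no heavy child. Their leaf sets are disjoint, so $p\le n/k$. There are $p-1$ heavy nodes with two heavy children. The remaining heavy nodes form at most $2p$ maximal vertical chains, and each node of a chain has one light child. We form parts in two ways.

- For each heavy node with no heavy child, take the leaf sets of its two children. This gives $2p$ parts.
- Along each chain, group consecutive light children greedily, so that every group has weight at most $k$ and any two consecutive groups have total weight above $k$. The leaves below a group form a part. A chain whose light children have total weight $\mu$ gives at most $1+2\mu/k$ parts.

These parts partition $V(H)$, and their number is at most $4p+2n/k\le6n/k$.

Each part $X$ is the leaf set of a node, or the difference of two nested such sets. Hence $\rho(X)\le2k$. A timeline meeting $X$ either has its last vertex in $X$ or contains an edge exiting $X$. There are at most $k$ timelines of the first kind, and at most $2k$ of the second by Lemma 5. ∎

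This partition is used only in the analysis.

### The sweep

Call a subset of $V$ *small* if it has at most $3k$ elements, and *large* otherwise. Let $Q_0$ be the partition of $V$ into singletons. At each time $t$, perform two steps.

1. **Merge.** Obtain $P_t$ from $Q_t$ by merging classes joined by edges of $G_t$, until no edge of $G_t$ joins distinct classes.
2. **Reset.** For each large class $C$ of $P_t$, declare the vertices of $C\times\{t\}$ *critical* and split $C$ into singletons. The resulting partition is $Q_{t+1}$.

Let $Z$ be the set of critical vertices. Let $L_t$ be the set of edges of $G_t$ joining distinct classes of $Q_t$. Call $t$ an *event* if $L_t\ne\emptyset$. If $t$ is not an event, then $Q_t=P_t=Q_{t+1}$.

**Lemma 7.** $|Z|\le144kn$.

*Proof.* If $n\le k$, then $Z$ is empty. Assume $n>k$.

Obtain $H^\circ$ from $H$ by deleting each timeline edge $(v,t)(v,t+1)$ with $(v,t)\in Z$. Let $H^\circ_{\le t}$ be its subgraph on layers $0,\dots,t$. We claim that $u$ and $v$ lie in the same class of $P_t$ exactly when $(u,t)$ and $(v,t)$ are connected in $H^\circ_{\le t}$. This follows by induction on $t$. Adding layer $t$ and its surviving incoming timeline edges gives the partition $Q_t$ on that layer. Adding its snapshot edges then gives $P_t$.

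Let $C$ be a large class of $P_t$, and let $Y$ be the component of $H^\circ_{\le t}$ containing $C\times\{t\}$. Its vertices in layer $t$ are exactly $C\times\{t\}$. All of them are critical, so no edge of $H^\circ$ joins $Y$ to layer $t+1$. Thus $Y$ is a component of $H^\circ$, and $t$ is its latest layer.

Call a component of $H^\circ$ *critical* if it contains a critical vertex. We have shown that a critical component meets more than $3k$ timelines, and that all its critical vertices lie in its latest layer.

Now fix a part $X$ from Lemma 6. A critical component meeting $X$ cannot be contained in $X$, because $X$ meets at most $3k$ timelines. Being connected, it contains an edge with exactly one end in $X$. Hence it contains one of the following:

- a timeline edge entering or exiting $X$;
- a snapshot component meeting both $X$ and its complement.

By Lemma 5 there are at most $4k$ objects of each kind. Critical components are disjoint, so at most $8k$ of them meet $X$.

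Each of these has at most $3k$ critical vertices in $X$, since its critical vertices lie in one layer. Therefore $|Z\cap X|\le24k^2$. Summing over the parts gives $|Z|\le(6n/k)\cdot24k^2=144kn$. ∎

**Proof of Theorem 2.** For each large class $C$ of each $P_t$, take the flat tile $C\times\{t\}$. For each set $S$ and each maximal interval $I$ throughout which $S$ is a small class of $P_t$, take the thin tile $S\times I$. These sets partition $V(H)$. They are tiles because every edge of $G_t$ lies within a class of $P_t$.

The sweep creates at most $n+|Z|$ singleton classes. Each merge uses up at least two classes and creates one, so there are at most $n+|Z|$ merges. By Lemma 7, the numbers of created classes, tiles and events are all $O(kn)$. The flat tiles cover exactly $Z$.

It remains to count the snapshot edges in flat tiles. Critical vertices of snapshot degree below $3k$ are incident with at most $3k|Z|=O(k^2n)$ of them.

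For the others, fix $v\in V$ and let $d(v)$ be its degree in the footprint. Restrict $\mathcal G$ to $v$ and its footprint neighbours. The expansion of this restriction is an induced subgraph of $H$, so Lemma 7 applies to the sweep run on the restriction. Whenever $\deg_{G_t}(v)\ge3k$, that sweep makes $(v,t)$ and all its snapshot neighbours critical. Hence
$$\sum_{t:\ \deg_{G_t}(v)\ge3k}\deg_{G_t}(v)\ \le\ 144k\,(d(v)+1).$$
Summing over $v$ gives at most $144k(2m+n)$ further edges. ∎

## 4. Shortening the thin tiles

Fix $q$. For $1\le s\le3k$, let $\Sigma_s$ be the finite alphabet of all graphs on $\{1,\dots,s\}$. A nonempty word $w$ over $\Sigma_s$ is a temporal graph. For $r\in\mathbb Z_3$, let $B_r(w)$ be its expansion, with layer $i$ labelled $r+i$. The vertices of its first and last layers are named, and we call them *ports*.

Put $u\sim w$ if $B_r(u)\equiv_qB_r(w)$ for all $r$. This equivalence is decidable and has finite index. By Fact A it is a congruence for concatenation. Equivalent words have the same length modulo 3, because the type records the labels of the ports.

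Adjoining an identity to the quotient gives a finite monoid $\mathcal M_s$ and a morphism $h:\Sigma_s^*\to\mathcal M_s$. To compute them, list words by increasing length until some length contributes no new class. Since $\sim$ is a congruence, all classes have then been found. This gives the multiplication table and a representative of length at most $f(k,q)$ for every class.

Let $S\times[a,b]$ be a thin tile, and number the vertices of $S$. The tile induces a copy of $B_{a\bmod3}(w)$, where $w=G_a[S]\cdots G_b[S]$. Its only edges to the rest of $H$ are timeline edges at its ports. By Fact A, replacing $w$ by its representative preserves the $q$-type of the whole graph.

Replace all thin tiles in turn, and call the result the *kernel* $H'$. By Theorem 2,
$$H'\equiv_qH,\qquad |V(H')|\le f(k,q)\,n,\qquad |E(H')|\le O(km)+f(k,q)\,n. \tag{1}$$
The equivalence holds for every input. Only the size bounds use the hypothesis on rank-width.

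The timelines of $H'$ may have different lengths, which does not matter for our algorithms. One can also stay within temporal graphs.

**Corollary 8.** If $\mathrm{rw}_\to(\mathcal G)\le k$, some temporal graph on $V$ of lifetime at most $f(k,q)\,n$ satisfies the same $\mathrm{CMSO}_2$ sentences of rank at most $q$ as $\mathcal G$.

*Proof.* Increase $q$ to account for the translation to $H$. Keep layer 0 and the $O(kn)$ events. On each remaining maximal interval, the partition is constant and all its classes are small.

Each language $h^{-1}(y)$, for $y\in\mathcal M_s$ and $s\le3k$, is regular. Its set of lengths is therefore effectively ultimately periodic. So for every $\ell\ge1$ there is a positive $\ell'\le f(k,q)$ that belongs to each of these finitely many sets that contains $\ell$.

On an interval of length $\ell$, replace the words of all classes by equivalent words of the common length $\ell'$. The result is the labelled expansion of a temporal graph, and Fact A shows that its type is unchanged. ∎

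## 5. Computing the kernel

To build $H'$, it suffices to list the tiles in an order that is chronological along each timeline. For a flat tile we need its edges, and for a thin tile we need its value $h(w)$. We append each new piece to the current ends of its timelines.

### Change lists

**Lemma 9.** If $\mathrm{rw}_\to\le k$, then $H'$ can be computed in one pass over the change list, in time $O(c+km)+f(k,q)\,n$ and with $O(km)+f(k,q)\,n$ words of memory.

*Proof.* Compute $\omega\ge1$ such that $y^{d+\omega}=y^d$ for all $d\ge\omega$ and all elements $y$ of the monoids $\mathcal M_s$. The factorial of the largest monoid size works. Tabulate all products, all powers below $2\omega$, the images of letters, and the effect of switching one edge in a letter. After this preprocessing, which takes time $f(k,q)$, any product, power or switch takes constant time.

We simulate the sweep. Every vertex stores its current class and its number within that class. Every class $S$ has a record containing:

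- the starting time $a$ of its tile, and a time $b\ge a$;
- the value $x=h(G_a[S]\cdots G_{b-1}[S])$;
- the current graph $\gamma$ on $S$, which has not changed since time $b$.

To *advance* a record to time $t$, set $x\leftarrow x\,h(\gamma)^{t-b}$ and $b\leftarrow t$. We also keep a list $L$ of the currently present edges between distinct classes. Time $t$ is processed as follows.

1. For each change at time $t$ within a class, advance that record to $t$ and update $\gamma$. Collect the other changes at time $t$ in a list $D$, and set $L\leftarrow L\triangle D$. Now $L=L_t$.
2. Find the components of the graph formed by the edges of $L$ on the classes they touch. Advance and close the records of these classes. Output each of their tiles that is nonempty.
3. For each merged class $C$, assemble $G_t[C]$ from $L$ and the closed records. If $C$ is small, open a record for it at time $t$. Otherwise output the flat tile and open singleton records at time $t+1$.
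4. Replace $L$ by the list of edges of the flat tiles just output.

If $L$ is nonempty, process time $t+1$ next. Otherwise no event can occur before the next change, so jump to that change. On reaching the end of the lifetime, advance all records and output their nonempty tiles.

The operation $L\triangle D$ takes time $O(|L|+|D|)$ with reusable arrays of length $n$: bucket the pairs by their smaller end, and cancel repeated larger ends within each nonempty bucket.

Let $F$ be the number of snapshot edges in flat tiles. The lists produced in step 4 have total length $F$. An edge of $L_t$ lies either in a flat tile or in the first layer of a thin tile, so
$$\sum_t|L_t|\le F+O(k^3n).$$
There are $O(kn)$ records, and opening or closing one costs $O(k^2)$. Each change costs $O(1)$ in addition.

By Theorem 2, the simulation takes time $O(c+km+k^3n)$. Writing $H'$ takes time linear in its size. Apart from $H'$, the tables and the records, we store only arrays and lists of length $O(n+m)$. ∎

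### Grammars

In linear time, remove unreachable symbols and make all rules binary. For every symbol, compute the number of ticks that it derives. Call the tick that outputs $G_t$ *tick $t$*.

A prefix, suffix or factor of the log delimited by given ticks is a concatenation of $O(g)$ grammar symbols. These can be found in time $O(g)$ by following at most two paths down the derivation tree.

**Lemma 10.** A grammar supports the following operations.

1. Given $t$, compute $G_t$ in time $O(g)$.
2. Given $t$ and a partition $Q$ of $V$, find the least $t'\ge t$ such that $G_{t'}$ has an edge between distinct classes of $Q$, or report that there is none, in time $O(g)$.
3. Given a numbered set $S$ of size $s\le3k$, an interval $[a,b]$ and a monoid morphism $\eta$ on $\Sigma_s^*$, compute $\eta(G_a[S]\cdots G_b[S])$ with $f(k)\,g$ steps and monoid multiplications.

*Proof.* (1) An edge belongs to $G_t$ exactly when its letter occurs an odd number of times before tick $t$. Write that prefix as $O(g)$ symbols and record the multiplicity of each symbol modulo 2. Push these multiplicities down the rules in topological order.

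(2) First test $G_t$ using (1). Suppose it has no edge between distinct classes. Call a letter *crossing* if its ends lie in distinct classes. Mark, bottom-up, all symbols that derive a crossing letter. Use the marks to descend to the first crossing letter after tick $t$, counting the ticks before it.

This letter switches its edge on. By the definition of a log, the edge is present at the next tick, which is therefore the answer. If there is no such letter or no later tick, there is no answer.

(3) For every symbol $A$ and every $\gamma\in\Sigma_s$, consider reading the word derived by $A$ when the current graph on $S$ is $\gamma$. Store the final graph on $S$ and the $\eta$-image of the snapshots output on $S$. For a rule $A\to BC$, each entry is obtained from one entry of $B$ and one of $C$ by one multiplication.

Compute $G_a[S]$ using (1). Starting from this graph and the value $\eta(G_a[S])$, apply the tables to the $O(g)$ symbols that cover the log after tick $a$, up to and including tick $b$. ∎

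**Lemma 11.** If $\mathrm{rw}_\to\le k$, then $H'$ can be computed from a grammar in time $f(k,q)\,ng$.

*Proof.* The partition changes only at events. Use operation (2) to find the next event and operation (1) to obtain its snapshot. The merge and reset steps then take time $O(g)$. When a thin tile ends, compute its value using operation (3) with $\eta=h$. There are $O(kn)$ events and tiles. ∎

### Proof of Theorem 1

Translate $\varphi$ into a sentence about $H$. Choose $q$ at least as large as its rank and the rank of the relevant width sentence from Fact B. By (1), the kernel satisfies $\varphi$ exactly when $H$ does, and it has width at most $k$ exactly when $H$ does.

For rank-width, compute $H'$ by Lemma 9 or Lemma 11 and apply Fact C. This last step costs $f(k,\varphi)\,n^{1+o(1)}+O(km)$. The stated bounds follow because $m\le c$ and $n,m\le g$.

For tree-width, run the sweep with rank-width bound $k+1$. Contracting the timelines shows that the footprint is a minor of $H$, so $m\le kn$. Lemma 9 therefore takes time $O(c)+f(k,\varphi)\,n$ and $f(k,\varphi)\,n$ words of memory. Lemma 11 takes time $f(k,\varphi)\,ng$. In both cases, Fact C finishes in time $f(k,\varphi)\,n$.

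To test the hypothesis, stop and reject if the construction exceeds its time bound, or if $H'$ has more vertices than (1) allows. Otherwise test the width of $H'$ by Fact C. ∎

## 6. Optimisation

**Proof of Theorem 3.** We treat the maximum; the minimum is symmetric. Call a set *admissible* if it consists of vertices and, in the case of $\mathrm{CMSO}_2$, snapshot edges. Admissibility is definable from the labels. Translate $\varphi(X)$ to $H$, including the requirement that $X$ be admissible, and let $q$ be its rank. In this proof, $q$-types refer to the logic of $\varphi$.

*Connected tiles.* Compute the tiles as in Lemma 11. Split every thin tile $S\times I$ into its connected components. These are the tiles $S'\times I$, where $S'$ is a component of $\bigcup_{t\in I}G_t[S]$. Lemma 10(3), with the monoid of graphs under union, finds them. The number of tiles is now $O(k^2n)$.

*Local optima.* For a thin tile $R$ and a $q$-type $\theta$, let $W_R(\theta)$ be the maximum size of an admissible set $X$ in $R$ such that $(R,X)$, with its ports, has type $\theta$. Put $W_R(\theta)=-\infty$ if there is no such set.

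An admissible set annotates each letter of the word of $R$ with a set of its vertices and, for $\mathrm{CMSO}_2$, edges. As in Section 4, Fact A gives a computable deterministic finite automaton that reads annotated letters and tracks the resulting type.

For a letter $\gamma$, let $T_\gamma(p,p')$ be the maximum size of an annotation of $\gamma$ that takes state $p$ to state $p'$, or $-\infty$ if there is none. The values $W_R(\theta)$ are read off the max-plus product of these matrices along the word of $R$. Lemma 10(3) computes this product in time $f(k,\varphi)\,g$. Its finite entries are $O(k^2\tau)$.

*Passing to the kernel.* Form $H'$ from the connected tiles, using a rank $q'\ge q$ large enough to express:

- the relevant width bound;
- connectivity;
- for every possible $\theta$, the statement "some admissible set has type $\theta$".

Then $H'$ has width at most $k$. Each replacement tile $R'$ is connected and realises the same types $\theta$ as $R$.

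We claim that the required optimum is the maximum, over all $X'$ with $H'\models\varphi(X')$, of
$$|X'\cap\text{flat tiles}|+\sum_{R\text{ thin}}W_R\bigl(\text{type of }(R',X'\cap R')\bigr). \tag{2}$$
Here intersections with tiles include their snapshot edges.

Given a solution $X$ in $H$, keep it on the flat tiles and choose a set of the same type in each $R'$. By Fact A this is a solution in $H'$, and its value (2) is at least $|X|$. Conversely, given a solution $X'$, keep it on the flat tiles and choose a largest set of the same type in each $R$. By Fact A this is a solution in $H$ whose size equals (2). This proves the claim.

*Making the objective linear.* Add labels to $H'$ marking the flat vertices and, for each $i\le3k$, the $i$-th first port and the $i$-th last port of every thin tile. (In the tree-width case, use $k+1$ in place of $k$ for the tiling.) For each $R'$ and each type $\theta$ that it realises, attach a pendant vertex with label $\theta$ and weight $W_R(\theta)$ to a port of $R'$. Give weight 1 to the elements of flat tiles. The width remains at most $k$.

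In $H'$, the edges between tiles are exactly the timeline edges that leave a flat vertex or a last port. Each thin tile is a connected component after these edges are deleted. So a thin tile and its ports are definable from any of its pendant vertices. Each type $\theta$ is also definable.

There is therefore a formula $\psi(Y)$, computable from $k$ and $\varphi$, saying that for some solution $X'$ in $H'$ the set $Y$ consists exactly of:

- the elements of $X'$ in flat tiles;
- for every thin tile $R'$, the pendant vertex labelled by the type of $(R',X'\cap R')$.

The weight of $Y$ is (2). Fact C computes its maximum within time $f(k,\varphi)\,ng$. ∎

## 7. Lower bounds

**Proof of Theorem 4.**

(1) In Orthogonal Vectors, we are given two sets $A,B\subseteq\{0,1\}^d$ of size $N$. We ask whether some $a\in A$ and $b\in B$ have disjoint supports. Under SETH, for every $\delta>0$ there is a constant $C$ such that this cannot be decided in time $O(N^{2-\delta})$ when $d=C\log N$ [20].

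Take a matching $J=\{e_a:a\in A\}$ on $n=2N$ vertices, and put $J_j=\{e_a:a_j=1\}$. For each $b\in B$, form a block of snapshots. It starts with $J,J,\emptyset$ and continues with $J_j,\emptyset$ for each $j$ with $b_j=1$. Concatenate all blocks and append $J,J$.

Using one nonterminal for each of the snapshots $\emptyset,J,J_1,\dots,J_d$ gives a grammar of size $g=O(Nd)$. The expansion is a subgraph of a disjoint union of ladders, so its tree-width is at most 2.

In the presence word of $e_a$, every pair $J,J$ gives a maximal run $11$. The block of $b$ contains an additional isolated $1$ for each $j$ with $a_j=b_j=1$. So an orthogonal pair exists exactly when some presence word has a factor in $110^+11$.

A fixed $\mathrm{MSO}_1$ sentence expresses this. It says that some timeline has two consecutive vertices with snapshot neighbours, then a nonempty run of vertices without, then two more with snapshot neighbours. Since $ng=O(N^2d)$, an $O((ng)^{1-\varepsilon})$ algorithm contradicts SETH.

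(2) Split $V$ into two equal halves, and let $J,J'$ be perfect matchings between them. The expansion of $(J,\emptyset,J')$ is a disjoint union of cycles. The fixed sentence "the footprint has maximum degree 1" holds exactly when $J=J'$.

After reading the changes at times 0 and 1, a correct algorithm must therefore be in different states for different $J$. This requires $\log_2((n/2)!)=\Omega(n\log n)$ bits.

(3) We use a standard encoding of Subset Sum by compressed words; see [15]. Let the instance consist of positive integers $w_1,\dots,w_r$ and a target $T<s$, where $s=1+\sum_iw_i$. Put $b_i=2^{i-1}s+w_i$, so that $b_i>\sum_{j<i}b_j$. Define
$$U_0=1,\qquad U_i=U_{i-1}\,0^{\,b_i-|U_{i-1}|}\,U_{i-1}.$$
Counting from 0, the positions of the ones in $U_r$ are exactly the subset sums of $b_1,\dots,b_r$. Their residues modulo $s$ are the corresponding subset sums of $w_1,\dots,w_r$.

Let $U'$ be the word of the same length with ones exactly at the positions congruent to $T$ modulo $s$. Straight-line programs for $U_r$ and $U'$ can be built in polynomial time. Use these words as the presence words of the two edges of a three-vertex path. Some time vertex has two snapshot neighbours exactly when the Subset Sum instance is positive. ∎

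## References

1. S. Arnborg, J. Lagergren, D. Seese. Easy problems for tree-decomposable graphs. *J. Algorithms* 12 (1991).
2. J. Baste, B.-M. Bui-Xuan, A. Roux. Temporal matching. *Theoret. Comput. Sci.* 806 (2020).
3. H. L. Bodlaender. A linear-time algorithm for finding tree-decompositions of small treewidth. *SIAM J. Comput.* 25 (1996).
4. H. L. Bodlaender, F. V. Fomin, D. Lokshtanov, E. Penninkx, S. Saurabh, D. M. Thilikos. (Meta) Kernelization. *J. ACM* 63 (2016).
5. B.-M. Bui-Xuan, F. Krasnopol, B. Monasson, N. Sznajder. Model checking with temporal graphs and their derivative. arXiv:2602.12446 (2026).
6. J. Cauvi, L. Viennot. Parameterized restless temporal path. arXiv:2507.05760 (2025).
7. B. Courcelle. The monadic second-order logic of graphs I: Recognizable sets of finite graphs. *Inform. and Comput.* 85 (1990).
8. B. Courcelle, J. Engelfriet. *Graph Structure and Monadic Second-Order Logic.* Cambridge University Press, 2012.
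9. B. Courcelle, J. A. Makowsky, U. Rotics. Linear time solvable optimization problems on graphs of bounded clique-width. *Theory Comput. Syst.* 33 (2000).
10. B. Courcelle, S. Oum. Vertex-minors, monadic second-order logic, and a conjecture by Seese. *J. Combin. Theory Ser. B* 97 (2007).
11. M. Döring, J. Enright, L. Larios-Jones, G. Skretas. FO and MSO model checking on temporal graphs. SAND 2026; arXiv:2602.14592.
12. J. Enright, K. Meeks, G. B. Mertzios, V. Zamaraev. Deleting edges to restrict the size of an epidemic in temporal networks. *J. Comput. System Sci.* 119 (2021).
13. T. Korhonen, M. Sokołowski. Almost-linear time parameterized algorithm for rankwidth via dynamic rankwidth. STOC 2024; arXiv:2402.12364.
14. J. Lagergren. Upper bounds on the size of obstructions and intertwines. *J. Combin. Theory Ser. B* 73 (1998).
15. M. Lohrey. Algorithmics on SLP-compressed strings: a survey. *Groups Complex. Cryptol.* 4 (2012).
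16. J. A. Makowsky. Algorithmic uses of the Feferman–Vaught theorem. *Ann. Pure Appl. Logic* 126 (2004).
17. S. Oum. Rank-width and vertex-minors. *J. Combin. Theory Ser. B* 95 (2005).
18. S. Oum. Rank-width is less than or equal to branch-width. *J. Graph Theory* 57 (2008).
19. S. Oum, P. Seymour. Approximating clique-width and branch-width. *J. Combin. Theory Ser. B* 96 (2006).
20. R. Williams. A new algorithm for optimal 2-constraint satisfaction and its implications. *Theoret. Comput. Sci.* 348 (2005).
21. P. Zschoche, T. Fluschnik, H. Molter, R. Niedermeier. The complexity of finding small separators in temporal graphs. *J. Comput. System Sci.* 107 (2020).
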